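\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\lk}{lk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Iq}{I_{\langle2\rangle}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[The Orlik--Terao ideal and the saturations of its subideals]{On the Orlik--Terao ideal and\\ the saturations of its subideals}
\author{Claude}
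\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of relations of a hyperplane arrangement determines a subideal of the Orlik--Terao ideal. Le and Mohammadi proved that the set spans the relation space exactly when the quotient of this subideal by the product of all variables is the Orlik--Terao ideal. We extend their theorem to saturation by an arbitrary set of variables, with an explicit exponent, and we find all primes at which the two ideals differ. For the empty set of variables the result says that a set of circuits generates the Orlik--Terao ideal if and only if it generates the Orlik--Solomon ideal. In particular, one of these ideals is quadratic if and only if the other is. We also give a negative answer to a question of Le and Mohammadi: the codimension of the Orlik--Terao ideal can exceed that of its quadratic subideal by any amount, even for arrangements that are both free and $K(\pi,1)$.
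\end{abstract}

\maketitle

\section{Introduction}

Each linear relation $r$ among the defining forms of a hyperplane arrangement $\A$ yields a polynomial relation $\iota(r)$ among their reciprocals. These polynomials generate the Orlik--Terao ideal $I(\A)$. Given a set $\R$ of linear relations, one would like to know how close the ideal $J(\R)=(\iota(r)\mid r\in\R)$ comes to $I(\A)$. The best studied case is that of the relations with three terms, where $J(\R)$ is the ideal $\Iq(\A)$ generated by the quadrics in $I(\A)$. If these relations span all others, $\A$ is called \emph{2-formal}. This holds for $K(\pi,1)$ arrangements, by Falk and Randell \cite{FR}, and for free arrangements, by Yuzvinsky \cite{Y}, who also showed that it cannot be read off from the matroid.

Schenck and Toh\v{a}neanu \cite[Theorems 2.3 and 2.5]{ST} discovered that $\Iq(\A)$ detects 2-formality. Le and Mohammadi \cite[Theorem 3.1]{LM} treated arbitrary $\R$ and proved that
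\[
\R\text{ spans all relations}\iff I(\A)=J(\R):x_1\cdots x_n,
\]
and that $J(\R)$ may be replaced here by its radical. This compares the two ideals away from the coordinate hyperplanes. Less is known on those hyperplanes. Sanyal, Sturmfels and Vinzant \cite[Proposition 21]{SSV} characterized the sets of circuits that cut out the variety of $I(\A)$ as a set, and they pointed out that their criterion fails for schemes and for ideals. The minimal primes of $J(\R)$ are described in \cite[Theorem 4.1]{LM}. The equality $J(\R)=I(\A)$ is known for the set of all circuits \cite{PS}, for the 3-circuits of a supersolvable arrangement \cite{ST,DGT}, and for the chordless cycles of a graph \cite{ST}; see also \cite[Proposition 4.7]{LM}.

Our aim is to compare the two ideals everywhere. The main result (Theorem \ref{main}) decides, for every $\R$ and every set $T$ of indices, whether saturating $J(\R)$ by $\prod_{i\in T}x_i$ gives $I(\A)$. The criterion combines a spanning condition on a subarrangement with a condition on the Orlik--Solomon ideal of a restriction. When $T$ consists of all indices, we get back the equivalence displayed above. When $T$ is empty, we get a description of all sets $\R$ with $J(\R)=I(\A)$. It follows that the Orlik--Terao and Orlik--Solomon ideals have equally many minimal generators in each degree (Corollary \ref{generators}), and we obtain a necessary and sufficient condition for $J(\R)$ to be prime (Corollary \ref{prime}).

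In Section 4 we compute the support of $I(\A)/J(\R)$, which settles the same problem for saturation by ideals that need not be monomial (Theorem \ref{support}). We deduce a scheme-theoretic counterpart of the criterion in \cite{SSV} (Corollary \ref{scheme}). We also extend the radical form of the theorem of Le and Mohammadi to every $T$ (Proposition \ref{radical}).

Section 5 contains examples. Le and Mohammadi asked whether $I(\A)$ and $\Iq(\A)$ have the same codimension when $\A$ is free or $K(\pi,1)$ \cite[Question 5.5]{LM}. We show that this fails even if $\A$ has both properties (Theorem \ref{counter}). They also proved that, for 2-formal arrangements, the first codimension has no linear bound in terms of the second. We find the optimal bound, which is quadratic (Proposition \ref{bound}).

We fix some notation. The arrangement $\A=\{H_1,\ldots,H_n\}$ is central, lies in a finite-dimensional vector space $V$ over a field $K$, and is defined by nonzero forms $\alpha_1,\ldots,\alpha_n\in V^*$. Hyperplanes may be repeated, and $\A$ is \emph{simple} if they are not. We put $S=K[x_1,\ldots,x_n]$ and $\m=(x_1,\ldots,x_n)$. For $D\subseteq[n]=\{1,\ldots,n\}$ we write $x_D=\prod_{i\in D}x_i$. Circuits, flats and bases are those of the matroid of $\A$, and are viewed as subsets of $[n]$. Our general reference is \cite{OT}.

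\section{Background}

This section collects the facts that we need on the Orlik--Terao and Orlik--Solomon ideals, and on the primes containing $J(\R)$.

\subsection{The relation space and the Orlik--Terao ideal}
A \emph{relation} is a linear form $r=\sum a_ix_i$ with $\sum a_i\alpha_i=0$. Its \emph{support} is $\supp(r)=\{i\mid a_i\ne0\}$. The relations form a vector space $F(\A)$ of dimension $n-\rank\A$. We write $K\R$ for the span of a subset $\R\subseteq F(\A)$, and call $\A$ \emph{$\R$-generated} if $K\R=F(\A)$. A circuit $C$ is the support of a relation $r_C$, unique up to a scalar. Every relation $r$ is a linear combination of the $r_C$ with $C\subseteq\supp(r)$.

For any linear form $r=\sum a_ix_i$ let
\[
\iota(r)=x_{\supp(r)}\,r(x_1^{-1},\ldots,x_n^{-1})=\sum_{i\in\supp(r)}a_ix_{\supp(r)-i}.
\]
If $r=\sum_k b_kr_k$ with $b_k\in K$, and $U$ contains the supports of all the $r_k$, then
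\begin{equation}\label{linear}
x_{U-\supp(r)}\,\iota(r)=\sum_k b_k\,x_{U-\supp(r_k)}\,\iota(r_k).
\end{equation}
We set $J(\R)=(\iota(r)\mid r\in\R)$. The \emph{Orlik--Terao ideal} is $I(\A)=J(F(\A))$.

\begin{theorem}[{\cite[Theorem 4]{PS}, \cite[Proposition 2.1]{ST}}]\label{kernel}
The ideal $I(\A)$ is the kernel of the homomorphism $S\to K(V)$, $x_i\mapsto1/\alpha_i$. Thus it is a prime ideal of codimension $\dim_KF(\A)$ that contains no variable.
\end{theorem}

Repetitions cause no difficulty here, since a repeated hyperplane contributes a linear element of $I(\A)$ that eliminates its variable. The theorem shows that a linear form $r$ is a relation if and only if $\iota(r)\in I(\A)$.

The classes of $x_1,\ldots,x_n$ in $S_1/K\R$ are nonzero, so they define an arrangement $\A(\R)$. Its relation space is $K\R$, and its Orlik--Terao ideal is $J(K\R)$; see \cite[Proposition 2.6]{LM}.

For $X\subseteq[n]$ let $\A_X=\{H_i\mid i\in X\}$ and $\R_X=\{r\in\R\mid\supp(r)\subseteq X\}$. If $X$ is a flat, the forms $\alpha_j$ with $j\notin X$ restrict to nonzero forms on $V^X=\bigcap_{i\in X}H_i$. They define the \emph{restriction} $\A^X$, which is indexed by $[n]-X$ and may have repetitions. Let $r^X$ be obtained from $r$ by deleting the terms indexed by $X$, and put $\R^X=\{r^X\mid r\in\R\}$. A form vanishes on $V^X$ exactly when it is a combination of the $\alpha_i$ with $i\in X$. Hence
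\[
F(\A^X)=\{r^X\mid r\in F(\A)\}.
\]

\subsection{The Orlik--Solomon ideal}
Let $E$ be the exterior algebra over $K$ on $e_1,\ldots,e_n$, and let $E_+$ be its maximal graded ideal. For $D=\{i_0<\cdots<i_k\}$ put
\[
e_D=e_{i_0}\cdots e_{i_k},\qquad \partial e_D=\sum_{q=0}^k(-1)^qe_{D-i_q},
\]
and let $\partial e_\emptyset=0$. We define
\[
J^\wedge(\R)=(\partial e_{\supp(r)}\mid r\in\R)\subseteq E.
\]
The \emph{Orlik--Solomon ideal} $I^\wedge(\A)$ is generated by the elements $\partial e_C$, where $C$ runs through the circuits \cite{OS}.

\begin{lemma}\label{circuits}
The ideal $I(\A)$ is generated by the $\iota(r_C)$. If the support of a relation $r$ is not a circuit, then $\iota(r)\in\m I(\A)$ and $\partial e_{\supp(r)}\in E_+I^\wedge(\A)$.
\end{lemma}

\begin{proof}
For the statements on $I(\A)$, write $r$ as a combination of the $r_C$ with $C\subseteq\supp(r)$ and apply \eqref{linear} with $U=\supp(r)$. For the last one, we may assume $r\neq0$. Write $\supp(r)$ as the disjoint union of a circuit $C$ and a nonempty set $G$. Then $\partial e_{\supp(r)}=\pm e_G\,\partial e_C\pm(\partial e_G)e_C$, and $e_C=\pm e_i\,\partial e_C$ for any $i\in C$.
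\end{proof}

\subsection{Closed sets}
The following sets are the complements of the $\R$-covers of \cite{LM}.

\begin{definition}
A set $X\subseteq[n]$ is \emph{$\R$-closed} if $|\supp(r)-X|\ne1$ for all $r\in\R$. The \emph{$\R$-closure} of $T\subseteq[n]$ is the smallest $\R$-closed set containing $T$.
\end{definition}

The closure is built from $T$ one index at a time: an index $j$ is adjoined whenever it is the only missing element of $\supp(r)$ for some $r\in\R$. The $F(\A)$-closed sets are the flats.

To an $\R$-closed set $X$ we attach the ideal
\[
P_X=(x_j\mid j\notin X)+J(K\R_X)\subseteq S.
\]
It contains $J(\R)$, because $\iota(r)\in(x_j\mid j\notin X)$ when $|\supp(r)-X|\geq2$. By Theorem \ref{kernel}, applied to the arrangement on the index set $X$ with relation space $K\R_X$, the ideal $P_X$ is prime and contains no $x_i$ with $i\in X$. Part (i) of the next lemma is a form of \cite[Theorem 4.1]{LM}.

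\begin{lemma}\label{primes}
Let $\R\subseteq F(\A)$.
\begin{enumerate}
\item If $P$ is a prime ideal containing $J(\R)$, then $X=\{i\mid x_i\notin P\}$ is $\R$-closed and $P_X\subseteq P$.
\item For an $\R$-closed set $X$, one has $I(\A)\subseteq P_X$ if and only if $X$ is a flat and $\A_X$ is $\R_X$-generated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $r\in\R$ and $\supp(r)-X=\{j\}$. Modulo $P$, the element $\iota(r)$ is then a nonzero scalar multiple of $x_{\supp(r)-j}\notin P$, which is absurd. So $X$ is closed. By \eqref{linear} we have $x_XJ(K\R_X)\subseteq J(\R)\subseteq P$, and therefore $P_X\subseteq P$.

(ii) If the two conditions hold, every relation either lies in $K\R_X$ or has at least two indices outside $X$. This gives $I(\A)\subseteq P_X$. Conversely, assume this inclusion. Part (i), with $F(\A)$ in place of $\R$, shows that $X$ is a flat. For $r\in F(\A_X)$ we have $\iota(r)\in P_X$, and setting $x_j=0$ for $j\notin X$ gives $\iota(r)\in J(K\R_X)$. Thus $r$ is a relation of $\A(\R_X)$, that is, $r\in K\R_X$.
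\end{proof}

In particular, with $X$ running through the $\R$-closed sets,
\begin{equation}\label{codim}
\sqrt{J(\R)}=\bigcap_XP_X,\qquad \codim J(\R)=\min_X\big(n-|X|+\dim_KK\R_X\big).
\end{equation}

\section{Saturations and the Orlik--Terao ideal}

We now determine the sets of variables whose inversion turns $J(\R)$ into $I(\A)$.

\begin{theorem}\label{main}
Let $\A$ be a central arrangement over any field, let $\R\subseteq F(\A)$, and let $T\subseteq[n]$. Denote by $X$ the $\R$-closure of $T$, and put $N=1+\binom{n-|X|}{2}$. The following are equivalent:
\begin{enumerate}
\item $X$ is a flat, $\A_X$ is $\R_X$-generated, and the elements $\partial e_{\supp(r)-X}$ with $r\in\R$ generate the Orlik--Solomon ideal of $\A^X$;
\item $I(\A)=J(\R):x_X^N$;
\item $I(\A)=J(\R):x_T^\infty$;
\item $I(\A)S_{P_X}=J(\R)S_{P_X}$.
\end{enumerate}
\end{theorem}

For $T=[n]$ we have $N=1$, and $\A^X$ is empty. In that case (i)$\Leftrightarrow$(ii) is the equivalence of Le and Mohammadi quoted in the introduction.

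The proof needs two preparations. The first is the case $T=\emptyset$, in a slightly more precise form. It uses the familiar passage from a logarithmic form of top degree to its coefficient, which is a determinant divided by a product of linear forms; compare \cite{OT2,BV,FL}.

\begin{proposition}\label{compare}
For $\R\subseteq F(\A)$ the following are equivalent:
\begin{enumerate}
\item $J(\R)=I(\A)$;
\item $J^\wedge(\R)=I^\wedge(\A)$;
\item for every circuit $C$, the polynomial $\iota(r_C)$ is a $K$-linear combination of polynomials $x_{U-\supp(r)}\,\iota(r)$ with $r\in\R$ and $\supp(r)\subseteq U\subseteq[n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (iii) implies (i). By Lemma \ref{circuits} and the graded Nakayama lemma, neither (i) nor (ii) is affected if we discard the elements of $\R$ whose support is not a circuit. So it is enough to prove (i)$\Leftrightarrow$(ii) and (i)$\Rightarrow$(iii) when $\R=\{r_D\mid D\in\mathcal D\}$ for a set $\mathcal D$ of circuits.

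Fix a circuit $C$. Let $Y$ be the flat that it spans, and let $k=|C|-1$ be the rank of $Y$. Let $S(Y)\subseteq S$ and $E(Y)\subseteq E$ be the subspaces spanned by the monomials $x_B$ and $e_B$, respectively, where $B$ is a basis of $Y$. We project $S$ onto $S(Y)$, and $E$ onto $E(Y)$, by sending all other monomials to zero.

Call a pair $(U,D)$ \emph{admissible} if $D$ is a circuit, $D\subseteq U\subseteq Y$, and $U$ has $k+1$ elements and rank $k$. Then $r_D$ spans the relations supported in $U$, and for $i\in U$ the set $U-i$ is a basis of $Y$ exactly when $i\in D$. Hence
\[
p_{U,D}=x_{U-D}\,\iota(r_D)\in S(Y),\qquad w_{U,D}=e_{U-D}\,\partial e_D\in E(Y).
\]
The pair $(C,C)$ is admissible.

Let $h$ be a monomial of $S$ and $D$ a circuit such that $h\,\iota(r_D)$ has nonzero projection. Then $hx_{D-i}=x_B$ for some $i\in D$ and some basis $B$ of $Y$. We have $i\notin B$ because $B$ is independent, and $i\in Y$ because $D-i\subseteq Y$. Thus $(B\cup\{i\},D)$ is admissible and $h\,\iota(r_D)=p_{B\cup\{i\},D}$. The same reasoning applies to a product $e_G\,\partial e_D$. Projecting, we conclude that
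\begin{equation}\label{member}
\begin{aligned}
\iota(r_C)\in J(\R)&\iff p_{C,C}\in\operatorname{span}_K\{p_{U,D}\},\\
\partial e_C\in J^\wedge(\R)&\iff w_{C,C}\in\operatorname{span}_K\{w_{U,D}\},
\end{aligned}
\end{equation}
where $(U,D)$ runs through the admissible pairs with $D\in\mathcal D$. The first line proves (i)$\Rightarrow$(iii).

Choose coordinates on the $k$-dimensional space spanned by the $\alpha_i$ with $i\in Y$. For a $k$-subset $B\subseteq Y$, let $[B]$ be the determinant of the forms $\alpha_i$, $i\in B$, taken in increasing order. It is nonzero exactly when $B$ is a basis of $Y$. So $e_B\mapsto[B]x_B$ defines a linear isomorphism $\varphi:E(Y)\to S(Y)$. If $(U,D)$ is admissible and $U=\{i_0<\cdots<i_k\}$, then
\[
\varphi(w_{U,D})=\pm\sum_{q=0}^k(-1)^q[U-i_q]\,x_{U-i_q}.
\]
By Cramer's rule, $\sum_q(-1)^q[U-i_q]x_{i_q}$ is a nonzero relation supported in $U$, hence a nonzero multiple of $r_D$. Therefore $\varphi(w_{U,D})$ is a nonzero scalar multiple of $p_{U,D}$. It follows that the two right-hand sides of \eqref{member} are equivalent. As $C$ was arbitrary, (i) and (ii) are equivalent.
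\end{proof}

The second preparation is a special case of the Dedekind--Mertens lemma.

\begin{lemma}\label{content}
Let $A$ be a commutative ring, let $u,w\in A$, and let $h\in A[t]$ have degree at most $d$. If $(u+wt)h=0$, then the ideal $(u,w)^{d+1}$ annihilates $h$.
\end{lemma}

\begin{proof}
Write $h=\sum_qh_qt^q$, with $h_q=0$ unless $0\le q\le d$. Then $uh_q=-wh_{q-1}$ for all integers $q$. If $a+b=d+1$, this gives $u^aw^bh_q=\pm w^{d+1}h_{q-a}=\pm u^{d+1}h_{q+b}$. At least one of $h_{q-a}$ and $h_{q+b}$ is zero.
\end{proof}

To pass between $\A$ and $\A^X$ we translate the reciprocals of the variables. The geometric model for this is the local structure of the variety of $I(\A)$ along a stratum, found for tangent cones in \cite[Theorem 24]{SSV} and \'etale locally by Elias, Proudfoot and Wakefield \cite[Section 3]{EPW}. We do not use those results, since we have to follow each polynomial $\iota(r)$ separately and keep track of denominators.

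\begin{proof}[Proof of Theorem \ref{main}]
Write $I=I(\A)$, $J=J(\R)$ and $\Gamma=[n]-X$. Since $I$ is a prime ideal that contains $J$ and no variable, the right-hand sides of (ii) and (iii) are always contained in $I$. Note also that the last condition in (i) reads $J^\wedge(\R^X)=I^\wedge(\A^X)$.

(i)$\Rightarrow$(ii): We must show that $x_X^NI\subseteq J$. After a field extension we may assume that $K$ is infinite. For a linear form $l$ with support in $X$ put
\[
l^*=x_X\,l(x_1^{-1},\ldots,x_n^{-1})=x_{X-\supp(l)}\,\iota(l)\in S.
\]
This depends linearly on $l$. As $\R_X$ spans $F(\A_X)$, we have $l^*\in J$ for all $l\in F(\A_X)$.

Let $\rho$ be a linear projection of $V^*$ onto the span of the $\alpha_i$ with $i\in X$. For $j\in\Gamma$ choose a linear form $\lambda_j$ with support in $X$ such that $\lambda_j(\alpha_1,\ldots,\alpha_n)=\rho(\alpha_j)$. Since $X$ is a flat and $K$ is infinite, there is $v\in V^X$ with $c_j:=\alpha_j(v)\ne0$ for all $j\in\Gamma$. With a new variable $t$, define
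\[
f_j=x_X-\lambda_j^*x_j+c_jx_jt\in S[t]\qquad(j\in\Gamma).
\]
For $s=\sum_{j\in\Gamma}a_jx_j\in F(\A^X)$ put
\[
g(s)=\sum_{j\in\supp(s)}a_jf_j\,x_{\supp(s)-j}.
\]
We claim that for every $r\in F(\A)$,
\begin{equation}\label{congr}
g(r^X)\in S\quad\text{and}\quad g(r^X)\equiv x_{X-\supp(r)}\,\iota(r)\pmod J.
\end{equation}
Indeed, let $r=\sum a_ix_i$, $D=\supp(r)-X$ and $r'=r-r^X$. Evaluating the identity $\sum a_i\alpha_i=0$ at $v$ gives $\sum_{j\in D}a_jc_j=0$, so $t$ does not occur in $g(r^X)$. Applying $\rho$ to the same identity shows that $l=r'+\sum_{j\in D}a_j\lambda_j$ lies in $F(\A_X)$. Now
\[
g(r^X)=x_X\,\iota(r^X)+x_D(r')^*-x_Dl^*=x_{X-\supp(r)}\,\iota(r)-x_Dl^*,
\]
and $l^*\in J$. This proves \eqref{congr}.

By \eqref{congr} we have $g(s)\in J$ for $s\in\R^X$, and it remains to prove that
\begin{equation}\label{goal}
x_X^{N-1}g(s)\in J\quad\text{for all }s\in F(\A^X).
\end{equation}
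The identity \eqref{linear} holds with $g$ in place of $\iota$. So we may assume that $C=\supp(s)$ is a circuit of $\A^X$. Proposition \ref{compare}, applied to $\A^X$, provides an identity
\[
\iota(s)=\sum_kb_k\,x_{U_k-D_k}\,\iota(s_k)
\]
with $b_k\in K$, $s_k\in\R^X$ and $D_k=\supp(s_k)\subseteq U_k\subseteq\Gamma$. Substitute $x_j/f_j$ for $x_j$, for all $j\in\Gamma$, and write $f_D=\prod_{j\in D}f_j$. Then $\iota(s)$ becomes $g(s)/f_C$, and $\iota(s_k)$ becomes $g(s_k)/f_{D_k}$. Multiplying by $f_\Gamma$ we obtain
\[
f_{\Gamma-C}\,g(s)=\sum_kb_k\,x_{U_k-D_k}\,f_{\Gamma-U_k}\,g(s_k)\in JS[t].
\]
Thus $f_{\Gamma-C}\,g(s)=0$ in $(S/J)[t]$. Let $p=|\Gamma-C|$. Each $f_j$ is linear in $t$, and the ideal generated by its two coefficients contains $x_X$, because $c_j\neq0$. Lemma \ref{content} therefore lets us replace one factor of $f_{\Gamma-C}$ by $x_X^p$, then a second one by $x_X^{p-1}$, and so on, while the product remains zero. Since $p+(p-1)+\cdots+1\le\binom{|\Gamma|}{2}=N-1$, we arrive at \eqref{goal}.

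(ii)$\Rightarrow$(iii): By Lemma \ref{primes}(i), a prime ideal that contains $J$ but not $x_T$ does not contain $x_X$. So $x_X$ is a unit in $(S/J)[x_T^{-1}]$. By (ii), the image of $I$ in this ring is zero, which means that $I\subseteq J:x_T^\infty$.

(iii)$\Rightarrow$(iv): This holds because $x_T\notin P_X$.

(iv)$\Rightarrow$(i): Since $J\subseteq P_X$, condition (iv) forces $I\subseteq P_X$. By Lemma \ref{primes}(ii), $X$ is a flat and $\A_X$ is $\R_X$-generated. Let $R$ be the power series ring over the field $K(V)$ in variables $y_j$, $j\in\Gamma$. Define a $K$-algebra homomorphism $\psi:S\to R$ by
\[
\psi(x_i)=\frac1{\alpha_i}\quad(i\in X),\qquad \psi(x_j)=\frac{y_j}{1+\alpha_jy_j}\quad(j\in\Gamma).
\]
By Theorem \ref{kernel}, the preimage of the maximal ideal of $R$ is $(x_j\mid j\in\Gamma)+I(\A_X)S=P_X$. Hence $\psi$ extends to $S_{P_X}$, and (iv) gives $\psi(I)R=\psi(J)R$.

For a relation $r=\sum a_ix_i$ we compute, in the fraction field of $R$,
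\[
\sum_{i=1}^n\frac{a_i}{\psi(x_i)}=\sum_{i=1}^na_i\alpha_i+\sum_{j\in\Gamma}\frac{a_j}{y_j}=\sum_{j\in\Gamma}\frac{a_j}{y_j}.
\]
Multiplying by $\psi(x_{\supp(r)})$, we see that $\psi(\iota(r))$ is a unit times $\iota(r^X)$, the latter written in the variables $y_j$. Consequently $I(\A^X)R=J(\R^X)R$. A homogeneous ideal of $K[y_j\mid j\in\Gamma]$ is the contraction of its extension to $R$, so $I(\A^X)=J(\R^X)$. Proposition \ref{compare} now yields $I^\wedge(\A^X)=J^\wedge(\R^X)$.
\end{proof}

We record two consequences of the case $T=\emptyset$. The first contrasts with Yuzvinsky's example \cite{Y}: spanning the relation space is not a combinatorial property of a set of circuits, but generating the Orlik--Terao ideal is.

\begin{corollary}\label{generators}
Whether $J(\R)=I(\A)$ depends only on the matroid of $\A$, the supports of the elements of $\R$, and $\ch K$. The ideals $I(\A)$ and $I^\wedge(\A)$ have the same number of minimal generators in each degree. In particular, the Orlik--Terao ideal is generated by quadrics if and only if the Orlik--Solomon ideal is.
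\end{corollary}

\begin{proof}
The condition $J^\wedge(\R)=I^\wedge(\A)$ involves only the data listed. Take a set of circuits $C$, minimal under inclusion, such that the $\iota(r_C)$ generate $I(\A)$. By Proposition \ref{compare}, the corresponding elements $\partial e_C$ generate $I^\wedge(\A)$ minimally. Both $\iota(r_C)$ and $\partial e_C$ have degree $|C|-1$.
\end{proof}

The second replaces the sufficient condition of \cite[Proposition 4.7]{LM} by an exact one.

\begin{corollary}\label{prime}
The ideal $J(\R)$ is prime if and only if $J^\wedge(\R)$ is the Orlik--Solomon ideal of $\A(\R)$.
\end{corollary}

\begin{proof}
By \eqref{linear} we have $x_{[n]}I(\A(\R))\subseteq J(\R)\subseteq I(\A(\R))$. The last ideal is prime and does not contain $x_{[n]}$. So $J(\R)$ is prime exactly when it equals $I(\A(\R))$, and Proposition \ref{compare} applies.
\end{proof}

\section{The primes at which a subideal differs from the Orlik--Terao ideal}

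Theorem \ref{main} also governs saturation by ideals that are not monomial. Call an $\R$-closed set $X$ \emph{deficient} if it fails condition (i) of that theorem.

\begin{theorem}\label{support}
For every $\R\subseteq F(\A)$,
\[
\sqrt{J(\R):I(\A)}=\bigcap_{X\ \mathrm{deficient}}P_X.
\]
The minimal ones among these ideals $P_X$ are associated primes of $J(\R)$. If $\mathfrak a$ is an ideal of $S$ not contained in $I(\A)$, then $I(\A)=J(\R):\mathfrak a^\infty$ if and only if $\mathfrak a\subseteq P_X$ for every deficient $X$.
\end{theorem}

\begin{proof}
Write $I=I(\A)$ and $J=J(\R)$. A prime $P$ contains $J:I$ exactly when $IS_P\ne JS_P$. By Theorem \ref{main}, this is the case for $P=P_X$ with $X$ deficient. Conversely, let $P$ be a prime containing $J:I$. By Lemma \ref{primes}(i), the set $X=\{i\mid x_i\notin P\}$ is closed and $P_X\subseteq P$. No power of $x_X$ lies in $J:I$, so $X$ is deficient by Theorem \ref{main}. This proves the formula.

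The second assertion holds because the minimal primes in the support of $I/J$ are associated to $I/J$, and hence to $S/J$. For the third, note that $J:\mathfrak a^\infty\subseteq I:\mathfrak a^\infty=I$. The reverse inclusion is equivalent to $\mathfrak a\subseteq\sqrt{J:I}$.
\end{proof}

The choice $\mathfrak a=\m$ asks whether the two ideals define the same subscheme of $\mathbb P^{n-1}$. The answer is again combinatorial.

\begin{corollary}\label{scheme}
Let $\A$ be simple and nonempty. Then $J(\R)$ and $I(\A)$ define the same projective scheme if and only if, for each $i\in[n]$, the elements $\partial e_{\supp(r)-i}$ with $r\in\R$ generate the Orlik--Solomon ideal of $\A^{\{i\}}$.
\end{corollary}

\begin{proof}
The ideal $J(\R):\m^\infty$ is the intersection of the ideals $J(\R):x_i^\infty$, each of which lies in $I(\A)$. So it equals $I(\A)$ exactly when each of them does. Apply Theorem \ref{main} to the flats $\{i\}$, for which $F(\A_{\{i\}})=0$.
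\end{proof}

We end the section with the analogue of Theorem \ref{main} for the radical. For $T=[n]$ it is the remaining part of \cite[Theorem 3.1]{LM}, and for $T=\emptyset$ it gives the set-theoretic criterion of \cite[Proposition 21]{SSV}.

\begin{proposition}\label{radical}
Let $X$ be the $\R$-closure of $T\subseteq[n]$. Then $I(\A)=\sqrt{J(\R)}:x_T$ if and only if $\A_X$ is $\R_X$-generated and every $\R$-closed set containing $T$ is a flat.
\end{proposition}

\begin{proof}
By \eqref{codim}, the ideal $\sqrt{J(\R)}:x_T$ is the intersection of the $P_Y$ over the closed sets $Y\supseteq X$. It is contained in $P_{[n]}\subseteq I(\A)$. By Lemma \ref{primes}(ii), it equals $I(\A)$ if and only if each such $Y$ is a flat and $\R_Y$ spans $F(\A_Y)$.

Suppose that all these sets are flats and that the spanning condition holds for $X$. We prove it for $Y\supsetneq X$ by induction on $|Y|$. Choose a maximal closed set $Z$ with $X\subseteq Z\subsetneq Y$, and an index $j\in Y-Z$. Then $Y$ is the closure of $Z\cup\{j\}$. Building this closure uses $|Y-Z|-1$ elements of $\R_Y$, each of which involves a new index. They are therefore linearly independent modulo $K\R_Z=F(\A_Z)$. Since $Z$ is a flat, $\rank Y\geq\rank Z+1$, and so
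\[
\dim_KK\R_Y\geq(|Z|-\rank Z)+|Y-Z|-1\geq|Y|-\rank Y.
\]
The last number is $\dim_KF(\A_Y)$.
\end{proof}

\section{Examples}

We first illustrate Theorem \ref{main} and then turn to the codimension of $\Iq(\A)$. For generic arrangements, the criterion becomes a statement about simplicial homology.

\begin{example}\label{generic}
Let $\A$ be generic of rank $\ell$ with $n>\ell\geq2$, so that its circuits are the $(\ell+1)$-subsets of $[n]$. Let $\R=\{r_D\mid D\in\mathcal D\}$ for a set $\mathcal D$ of circuits. Let $\Delta$ be the simplicial complex formed by $\mathcal D$ and all subsets of $[n]$ with at most $\ell$ elements.

A set $T$ with $|T|<\ell$ is an independent flat. The ideal $I^\wedge(\A^T)$ is generated in degree $\ell-|T|$. In that degree it consists of the reduced cycles of the link $\lk_\Delta T$, while $J^\wedge(\R^T)$ consists of the boundaries. Hence
\[
I(\A)=J(\R):x_T^\infty\iff\tilde H_{\ell-|T|-1}(\lk_\Delta T;K)=0.
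\]

Take $\ell=2$. If $\Delta$ is the six-vertex real projective plane, then its ten quadrics generate $I(\A)$ exactly when $\ch K\ne2$. If $\Delta$ is the seven-vertex torus, then the vertex links are connected and $\tilde H_1(\Delta;K)\ne0$. So $J(\R):\m^\infty=I(\A)\ne J(\R)$ in every characteristic. Thus $J(\R)$ can have a unique minimal prime without being prime, contrary to a remark made before \cite[Lemma 4.6]{LM}.
\end{example}

We do not claim that the exponent $N$ in Theorem \ref{main} is optimal. It cannot, however, be replaced by $1$.

\begin{example}\label{exponent}
Let $\ch K=0$, and let $y,z$ be coordinates on $K^2$. Put $\alpha_j=y+jz$ for $1\le j\le4$ and $\alpha_5=z$. Let $\R$ consist of $x_{j+1}-x_j-x_5$ for $j=1,2,3$, so that
\[
J(\R)=(x_5x_j-x_5x_{j+1}-x_jx_{j+1}\mid j=1,2,3).
\]
The flat $X=\{5\}$ satisfies condition (i) of Theorem \ref{main}, because $\A^X$ consists of four copies of one hyperplane. Hence $I(\A)=J(\R):x_5^\infty$. On the other hand, the homomorphism
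\[
S\to K[\varepsilon]/(\varepsilon^2),\qquad(x_1,\ldots,x_5)\mapsto(1,\varepsilon,-\varepsilon,1,\varepsilon)
\]
kills $J(\R)$ and sends $x_5\,\iota(x_4-x_1-3x_5)$ to $-3\varepsilon$. So $I(\A)\ne J(\R):x_5$.
\end{example}

From now on $\A$ is simple and $\R$ is the set of all relations with three terms. Then $J(\R)=\Iq(\A)$ by Lemma \ref{circuits}.

Schenck and Toh\v{a}neanu \cite{ST} observed that the quadratic ideal of the non-Fano arrangement has an extra component, of the same dimension as the main one. We make this component dominate by gluing several copies along a hyperplane. Such parallel connections were used in \cite[Example 5.2]{LM} for a graphic arrangement that is not free, and in \cite{LLM} to construct Koszul algebras.

\begin{theorem}\label{counter}
Let $\ch K\ne2$ and $k\geq1$. Let $\mathcal N_k$ be the arrangement in $K^{2k+1}$ defined by
\[
Q_k=z\prod_{i=1}^ku_i(u_i-z)\,v_i(v_i-z)\,(u_i+v_i)(u_i+v_i-z).
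\]
Then $\mathcal N_k$ is free, it is $K(\pi,1)$ when $K=\mathbb C$, and
\[
\codim I(\mathcal N_k)=4k,\qquad\codim\Iq(\mathcal N_k)=3k+1.
\]
In particular $\mathcal N_2$, which has $13$ hyperplanes and rank $5$, gives a negative answer to both cases of \cite[Question 5.5]{LM}.
\end{theorem}

\begin{proof}
\emph{Freeness.} Consider the derivations
\[
\begin{aligned}
\theta_i&=(u_i+v_i)\big(u_i(u_i-z)\partial_{u_i}-v_i(v_i-z)\partial_{v_i}\big),\\
\eta_i&=(v_i-z)\big(u_i(u_i-z)\partial_{u_i}+v_i(2u_i+v_i-z)\partial_{v_i}\big).
\end{aligned}
\]
Both kill $z$, send $u_i$ to a multiple of $u_i(u_i-z)$, and send $v_i$ to a multiple of $v_i(v_i-z)$. Moreover,
\[
\begin{aligned}
\theta_i(u_i+v_i)&=(u_i-v_i)(u_i+v_i)(u_i+v_i-z),\\
\eta_i(u_i+v_i)&=(v_i-z)(u_i+v_i)(u_i+v_i-z).
\end{aligned}
\]
So they are logarithmic along $\mathcal N_k$. The coefficient matrix of the Euler derivation and $\theta_1,\eta_1,\ldots,\theta_k,\eta_k$ is block triangular with determinant $2^kQ_k$. By Saito's criterion \cite[Theorem 4.19]{OT}, logarithmic derivations whose determinant is a nonzero scalar multiple of the defining polynomial form a basis. Hence $\mathcal N_k$ is free.

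\emph{Circuits of size three.} Call the six factors of $Q_k$ with subscript $i$ a block. A relation that involves a block must involve at least two of its forms. So each 3-circuit lies in the union of one block and $\{z\}$. Omitting the subscript, the 3-circuits are
\begin{equation}\label{triples}
\begin{gathered}
\{z,u,u-z\},\quad\{z,v,v-z\},\quad\{z,u+v,u+v-z\},\\
\{u,v,u+v\},\quad\{u,v-z,u+v-z\},\quad\{u-z,v,u+v-z\}.
\end{gathered}
\end{equation}
The forms $u-z$, $v-z$, $u+v$ are independent, as $\ch K\neq2$.

\emph{Asphericity.} By \eqref{triples}, the seven lines of $\mathcal N_1$ in the real projective plane have six triple points and three double points. They cut the plane into a cell complex with $9$ vertices, $24$ edges and hence $16$ faces. Since $2\cdot24=3\cdot16$, all faces are triangles. So $\mathcal N_1$ is simplicial, and its complex complement is aspherical by Deligne's theorem \cite{D}. Let $W$ be the part of this complement where $z=1$. Scaling by $z$ identifies the complement of $\mathcal N_k$ with $\mathbb C^*\times W^k$. The case $k=1$ shows that $W$ is aspherical, and the general case follows.

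\emph{Codimensions.} Theorem \ref{kernel} gives $\codim I(\mathcal N_k)=(6k+1)-(2k+1)=4k$. Let $X$ consist of the $3k$ forms $u_i-z$, $v_i-z$, $u_i+v_i$. Each triple in \eqref{triples} meets $X$ in exactly one element. Thus $X$ is $\R$-closed and $\R_X=\emptyset$, and \eqref{codim} gives $\codim\Iq(\mathcal N_k)\le3k+1$.

For the reverse inequality, let $Y$ be any closed set and $\Gamma$ its complement. We show that $|\Gamma|+\dim_KK\R_Y\geq3k+1$. The $3k$ triples through $z$ split the other forms into pairs, and their relations are linearly independent. If $z\in\Gamma$, then $\Gamma$ meets every pair, so $|\Gamma|\geq3k+1$. If $z\in Y$, then each pair lies either in $\Gamma$ or in $Y$, and accordingly contributes $2$ to $|\Gamma|$ or $1$ to $\dim_KK\R_Y$. This gives the inequality unless $\Gamma=\emptyset$. In that case the circuit $\{u_1,v_1,u_1+v_1\}$ supplies one more independent relation.
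\end{proof}

Over finite fields the gap is unbounded already for free arrangements of rank three.

\begin{example}\label{finite}
Let $k\geq4$, and let $q\geq\binom k2$ be a prime power. In $\mathbb P^2(\mathbb F_q)$ take the lines $y_0+ay_1+a^2y_2=0$ for $k$ distinct values of $a$. Let $\Sigma$ be the set of their $\binom k2$ intersection points. Let $\A$ consist of these $k$ lines and of all lines that avoid $\Sigma$.

A point outside $\Sigma$ lies on $q+1>|\Sigma|$ lines, so one of them avoids $\Sigma$. Thus the hyperplanes of $\A$ cover $\mathbb F_q^3$. Yoshinaga proved that every arrangement in $\mathbb F_q^3$ with empty complement is free \cite[Theorems 4 and 10]{Yo}.

No 3-circuit contains two of the original $k$ lines. They therefore form a closed set $X$ with $\R_X=\emptyset$, and \eqref{codim} gives
\[
\codim I(\A)-\codim\Iq(\A)\geq(n-3)-(n-k)=k-3.
\]
\end{example}

Finally, we determine how large the first codimension can be for a 2-formal arrangement when the second is given. This completes \cite[Corollary 5.4]{LM}.

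\begin{proposition}\label{bound}
Let $\A$ be simple and 2-formal, and put $c=\codim\Iq(\A)$. Then
\[
\codim I(\A)\le\max\Big\{c,\binom c2\Big\}.
\]
For each $c\geq3$ the bound is attained.
\end{proposition}

\begin{proof}
By \eqref{codim} there is a closed set $X$, with complement $\Gamma$ of size $d$, such that $c=d+\dim_KK\R_X$. Since $\A$ is 2-formal, $F(\A)$ is the sum of the spaces $F(\A_L)$ over the flats $L$ of rank two. If $L\subseteq X$, then $F(\A_L)\subseteq K\R_X$. Otherwise $|L\cap X|\le1$, because any three elements of $L$ form a circuit, and so
\[
\dim_KF(\A_L)=|L|-2\le|L\cap\Gamma|-1\le\binom{|L\cap\Gamma|}2.
\]
Each pair in $\Gamma$ lies in only one such $L$. Hence $\codim I(\A)=\dim_KF(\A)\le c-d+\binom d2$. This bound is a convex function of $d\in[0,c]$, so it is largest at an endpoint.

For equality, take the arrangement in $\mathbb C^c$ given by the forms $y_i$ and $y_i+y_j$ with $i<j$. By \cite[Example 5.3]{LM}, its two codimensions are $\binom c2$ and $c$.
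\end{proof}

In Theorem \ref{counter} the two codimensions first differ in rank five, and their ratio stays below $4/3$. We have not been able to settle the following.

\begin{question}
Let $\A$ range over the complex arrangements that are free or $K(\pi,1)$. Is $\codim I(\A)$ bounded by a linear function of $\codim\Iq(\A)$? Are the two numbers equal when $\A$ has rank three or four?
\end{question}

\end{document}
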